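\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Interpolation of super strictly singular operators]{Interpolation of super strictly singular operators between general Banach couples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Krasnoselskii's interpolation theorem for super strictly singular operators between general Banach couples. If $T:X_0\to Y_0$ is super strictly singular, $T:X_1\to Y_1$ is bounded and $X_0$ has non-trivial type, then $T$ is super strictly singular between all the complex interpolation spaces. Nothing is assumed about $X_1$, $Y_0$ or $Y_1$, and the result characterizes non-trivial type. We also obtain a sharp interpolation inequality for Bernstein numbers, an extrapolation theorem and a version for the real method. In contrast, ordinary strict singularity does not interpolate between super-reflexive spaces, even when one of the two couples consists of Hilbert spaces.
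\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of M. A. Krasnoselskii \cite{Kr}, an operator between $L_p$ spaces which is compact at one end of an interpolation segment and bounded at the other is compact in between. For abstract Banach couples this remains true for the real method \cite{CKS,Cw92}. For the complex method the question goes back to A. P. Calder\'on \cite{Ca} (see the survey \cite{CR}). M. Cwikel and N. J. Kalton \cite{CK} answered it when the domain space at the compact end is UMD, and when the domain is a couple of lattices. Our purpose is to find out how far this principle reaches when compactness is replaced by strict singularity.

Recall that $T:X\to Y$ is \emph{strictly singular} if it is bounded below on no infinite dimensional subspace \cite{Kato}. It is \emph{super strictly singular}, or finitely strictly singular, if its Bernstein numbers
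$$
b_n(T)=\sup_{\dim E=n}\ \inf_{x\in E,\ \|x\|=1}\|Tx\|
$$
tend to zero (cf. \cite{Pl}). Neither property interpolates in general, as the inclusion $L_\infty\hookrightarrow L_1$ shows, and the positive results for abstract couples concern the case where the two domain spaces coincide \cite{Beu,CMMM,He}. F. L. Hern\'andez, E. M. Semenov and P. Tradacete \cite[Theorem 21]{HST} proved that strict singularity does interpolate between $L_p$ spaces with finite exponents. They deduced the same for super strict singularity, and asked how the Bernstein numbers behave. Their proof rests on the structure of the subspaces of $L_p$. For couples of Hilbert spaces, where Bernstein numbers are singular numbers, interpolation estimates were given by R. Szwedek \cite{Sz}.

We will show that for super strictly singular operators no such structure is needed. Theorem \ref{t:main} states that if $T:X_0\to Y_0$ is super strictly singular, $T:X_1\to Y_1$ is bounded and $X_0$ is $B$-convex (that is, has non-trivial type), then
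$$
T:[X_0,X_1]_\theta\to[Y_0,Y_1]_\theta
$$
is super strictly singular for every $\theta\in(0,1)$. The other three spaces are arbitrary, and no approximation hypothesis is made. When the domain is a couple of function lattices or of non-commutative $L_p$ spaces, finite cotype of $X_0$ is enough. In general $B$-convexity is the right condition, since the conclusion fails for $X_0=\ell_2(X)$ whenever $X$ is not $B$-convex (Theorem \ref{t:converse}). As consequences we get an extrapolation theorem (Theorem \ref{t:extra}) and a theorem for the real method (Theorem \ref{t:real}).

The proof is quantitative. Let $\bar b_n$ denote the geometric mean of $b_1,\ldots,b_n$, and $T_\theta$ the interpolated operator. If $X_0$ and $X_1$ are $B$-convex and have cotype $2$, then
$$
b_{16n}(T_\theta)\le C\,\bar b_n(T_0)^{1-\theta}\,\bar b_n(T_1)^\theta
$$
for every target couple. Theorem \ref{t:bernstein} gives the inequality for all $B$-convex couples, with a factor which depends on the cotypes and has the right order.

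Ordinary strict singularity behaves differently. In Theorem \ref{t:hilbert} we construct an operator from a couple of Hilbert spaces into a couple of uniformly convex spaces which is strictly singular at both ends and at no interior point. Example \ref{e:orlicz} is a counterexample with target $\ell_2$. Thus neither of the two $L_p$ couples in \cite[Theorem 21]{HST} can simply be viewed as a couple of super-reflexive spaces.

The difficulty is that a subspace of $[X_0,X_1]_\theta$ need not be interpolated between subspaces of $X_0$ and $X_1$. Moreover, the vectors which are almost annihilated by $T$ change along the boundary of the strip. We therefore lift a Gaussian vector instead of a subspace, using G. Pisier's $K$-convexity theorem \cite{Pi82}, and we measure its image by a volume. This volume obeys a three lines theorem because of B. Berndtsson's complex Pr\'ekopa theorem \cite{Be}, which D. Cordero-Erausquin \cite{CE} applied to the unit balls of finite dimensional interpolation spaces. The ellipsoids of V. D. Milman \cite{Mi} then lead back from volumes to Bernstein numbers.

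The plan is the following. Section \ref{s:prelim} collects the tools. In Section \ref{s:volume} we describe super strict singularity in terms of volume. Section \ref{s:interpol} contains the interpolation theorems and their sharpness, and Section \ref{s:extra} deals with extrapolation and the real method. Finally, Section \ref{s:ss} is devoted to ordinary strict singularity.

\section{Preliminaries}\label{s:prelim}

All spaces are complex. The letters $C,c$ denote positive constants which may change from line to line, and which never depend on a dimension or on the operator.

Given a Banach couple $(X_0,X_1)$ and $0<\theta<1$, we write $X_\theta=[X_0,X_1]_\theta$. We denote by $\mathcal F(X_0,X_1)$ and $\mathcal G(X_0,X_1)$ the spaces of functions on the strip $\mathbb S=\{0<\operatorname{Re}z<1\}$ which define the first and second complex methods. An \emph{operator between the couples} $(X_0,X_1)$ and $(Y_0,Y_1)$ is a linear map $T:X_0+X_1\to Y_0+Y_1$ which is bounded from $X_j$ to $Y_j$ for $j=0,1$. For $0\le\theta\le1$, $T_\theta$ stands for $T:X_\theta\to Y_\theta$. We need the following facts (cf. \cite[Chapters 4 and 5]{BL}, and \cite{Cw78} for (F3)).
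\begin{enumerate}
\item[(F1)] $\|x\|_\theta\le\|x\|_0^{1-\theta}\|x\|_1^\theta$ on $X_0\cap X_1$. The finite sums $\sum\varphi_k(z)x_k$, with $x_k\in X_0\cap X_1$ and $\varphi_k$ entire and bounded on $\mathbb S$, contain a dense subspace of $\mathcal F(X_0,X_1)$.
\item[(F2)] $X_\theta$ does not change if each $X_j$ is replaced by the closure of $X_0\cap X_1$ in it. After this replacement, the open unit ball of $X_\theta^*$ is $\{h'(\theta):\|h\|_{\mathcal G(X_0^*,X_1^*)}<1\}$.
\item[(F3)] $[X_\alpha,X_\beta]_\sigma=X_{(1-\sigma)\alpha+\sigma\beta}$ for distinct $\alpha,\beta\in[0,1]$ and $0<\sigma<1$.
\item[(F4)] $[L_2(X_0),L_2(X_1)]_\theta=L_2(X_\theta)$ isometrically.
\end{enumerate}

Recall that $X$ is \emph{$B$-convex} if it has type $p>1$, or equivalently, if it does not contain the spaces $\ell_1^n$ uniformly. This property is self-dual and implies finite cotype. Type interpolates and every space has type $1$. Hence, if $X_0$ is $B$-convex, so is $X_\theta$ for every $\theta<1$.

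Let $|\cdot|$ be the norm of $\ell_2^n=\mathbb C^n$, let $B_2^n$ be its unit ball, and let $da$ in an integral over the unit sphere $S$ denote the invariant probability. Let $\gamma=(\gamma_1,\ldots,\gamma_n)$ be a standard complex Gaussian vector. For an operator $u:\ell_2^n\to X$ set
\begin{align*}
M(u)&=\Big(\int_S\|ua\|^2\,da\Big)^{\frac12}=\frac1{\sqrt n}\big(\E\|u\gamma\|^2\big)^{\frac12},\\
\rho(u)&=\Big(\int_S\|ua\|^{-2n}\,da\Big)^{-\frac1{2n}}=\Big(\frac{\vol B_2^n}{\vol\{a:\|ua\|\le1\}}\Big)^{\frac1{2n}}.
\end{align*}
Thus $\rho(u)=0$ when $u$ is not injective. We use the same notation for operators defined on subspaces of $\ell_2^n$. For every $n\times n$ matrix $D$ and every subspace $F\ne0$ we have
\begin{equation}\label{e:basic}
\rho(u)\le M(u),\qquad \rho(uD)=|\det D|^{\frac1n}\rho(u),\qquad M(u|_F)\le\sqrt{\frac n{\dim F}}\,M(u).
\end{equation}

The first part of the next result is Pisier's theorem \cite{Pi82}. The second combines the estimate $M(u)M((u^{-1})^*)\le CK(X)$ of T. Figiel and N. Tomczak-Jaegermann \cite{FT} with Urysohn's inequality $1/\rho(u)\le M((u^{-1})^*)$ (cf. \cite[Chapters 1--3]{Pi89}, \cite{TJ}).

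\begin{theorem}\label{t:K}
Let $X$ be $B$-convex.
\begin{enumerate}
\item The projections $f\mapsto\sum_{k\le n}\gamma_k\,\E(\bar\gamma_kf)$ on $L_2(X)$ are uniformly bounded. The supremum of their norms is denoted by $K(X)$.
\item Every $n$-dimensional subspace of $X$ is the range of some $u:\ell_2^n\to X$ with $M(u)\le CK(X)\rho(u)$, where $C$ is absolute.
\end{enumerate}
\end{theorem}

We will use Milman's theorem (\cite{Mi}, see also \cite[Chapter 7]{Pi89}) in the following form.

\begin{theorem}\label{t:milman}
There is an absolute constant $C$ such that, for every normed space $E$ of dimension $n\in4\mathbb N$, some isomorphism $u:\ell_2^n\to E$ satisfies:
\begin{enumerate}
\item $\rho(u)\le C$;
\item $\rho(u|_F)\ge1/C$ whenever $\dim F=n/2$;
\item $\|ua\|\ge|a|/C$ on a subspace of dimension at least $3n/4$.
\end{enumerate}
\end{theorem}

Indeed, $u$ can be chosen so that each of $B=u^{-1}(B_E)$ and $B_2^n$ is covered by $e^{Cn}$ translates of the other. (Milman's theorem gives a real ellipsoid $\{Q\le1\}$ in $E$. As $iB_E=B_E$, the complex ellipsoid $\{x:Q(x)+Q(ix)\le1\}$ also works, with another constant.) Comparing volumes gives (1) and (2). The volume ratio theorem \cite[Chapter 6]{Pi89}, applied to $B+B_2^n$, gives a real subspace $G$ of real codimension $n/4$ on which $\|ua\|\ge|a|/C$. Then $G\cap iG$ is as required in (3).

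The last tool is due to Berndtsson \cite{Be}.

\begin{theorem}\label{t:berndtsson}
Let $\phi$ be plurisubharmonic on $\mathbb S\times\mathbb C^n$, with $\phi(z,e^{it}a)=\phi(z,a)$ for all real $t$. Then
$$
z\mapsto-\log\int_{\mathbb C^n}e^{-\phi(z,a)}\,d\!\vol(a)
$$
is subharmonic on $\mathbb S$, or identically $-\infty$.
\end{theorem}

For type, cotype, Gaussian matrices and Euclidean sections we refer to \cite{Pi89,TJ}, and for Banach lattices to \cite{LT}.

\section{Super strictly singular operators and volume}\label{s:volume}

Given $T:X\to Y$, let us consider the numbers
$$
v_n(T)=\sup\{\rho(Tu)\,:\ u:\ell_2^n\to X,\ M(u)\le1\},\qquad \bar b_n(T)=\Big(\prod_{k=1}^nb_k(T)\Big)^{\frac1n}.
$$
The first ones are a Gaussian variant of the volume numbers of \cite{MP}. By \eqref{e:basic}, $v_n(T)\le\|T\|=b_1(T)$.

\begin{proposition}\label{p:lower}
If $\inf_nv_n(T)=0$, then $T$ is super strictly singular. If $X$ is $B$-convex, then $b_n(T)\le CK(X)v_n(T)$ for every $n$.
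\end{proposition}

\begin{proof}
If $\|Tx\|\ge b\|x\|$ on the range of $u$, then $\rho(Tu)\ge b\rho(u)$. So the second statement follows from Theorem \ref{t:K}. If $T$ is not super strictly singular, then for some $b>0$ this lower estimate holds on subspaces of every finite dimension. By Dvoretzky's theorem it holds, for every $n$, on the range of some $u:\ell_2^n\to X$ with $|a|/2\le\|ua\|\le|a|$. Hence $v_n(T)\ge b/2$.
\end{proof}

The main result of this section is an estimate in the opposite direction.

\begin{theorem}\label{t:upper}
Let $X$ have cotype $q<\infty$. There is $C$, depending only on $q$ and the cotype constant, such that for every $T:X\to Y$, every power of two $n$ and every integer $1\le m\le n/8$,
$$
v_n(T)\le C\big(1+\sqrt m\,n^{-\frac1q}\big)\,\bar b_m(T).
$$
\end{theorem}

Two lemmas are needed for the proof.

\begin{lemma}\label{l:half}
Let $n\in4\mathbb N$ and $R:\ell_2^n\to Y$. There is a subspace $F$ of dimension $n/2$ such that $\rho(R)^2\le C\,b_{n/4}(R)\,\rho(R|_F)$, where $C$ is absolute.
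\end{lemma}

\begin{proof}
We may assume that $R$ is injective. Apply Theorem \ref{t:milman} to its range and write the resulting operator as $u=RD$. Composing $u$ with a unitary, we may assume that $D$ is positive, with eigenvalues $s_1\ge\dots\ge s_n>0$. Let $s=s_{n/2}$, and let $F$ be spanned by orthonormal eigenvectors for the last $n/2$ eigenvalues.

The intersection of $F$ with the subspace in Theorem \ref{t:milman}(3) has dimension at least $n/4$. On it we have $\|RDa\|\ge|a|/C\ge|Da|/(Cs)$. Therefore $1/s\le Cb_{n/4}(R)$. Also, $\det D\ge s^{n/2}\det(D|_F)$, and $\rho(u|_F)=\det(D|_F)^{2/n}\rho(R|_F)$ because $DF=F$. Hence
$$
\rho(R)^2=\frac{\rho(u)^2}{(\det D)^{2/n}}\le\frac{\rho(u)^2}{s}\,\frac{\rho(R|_F)}{\rho(u|_F)}\le C\,b_{n/4}(R)\,\rho(R|_F).\qedhere
$$
\end{proof}

\begin{lemma}\label{l:section}
Let $X$ have cotype $q$, let $n\in8\mathbb N$ and $1\le d\le n/8$. If $u:\ell_2^n\to X$ satisfies $M(u)\le1$, then for every $T:X\to Y$,
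$$
b_{n/4}(Tu)\le C\big(1+\sqrt d\,n^{-\frac1q}\big)\,b_d(T).
$$
\end{lemma}

\begin{proof}
Let $k=n/8$. Choose orthonormal vectors $e_1,\ldots,e_k$, each maximizing $\|ue_i\|$ on the orthogonal complement of the previous ones. By cotype,
$$
k^{\frac1q}\|ue_k\|\le\Big(\sum_{i\le k}\|ue_i\|^q\Big)^{\frac1q}\le C\sqrt n.
$$
Thus $u$ has norm at most $Cn^{1/2-1/q}$ on a subspace of codimension less than $n/8$.

Suppose that $\|Tua\|\ge b|a|$, with $b>0$, on a subspace of dimension $n/4$. Let $F$ be the intersection of these two subspaces and $N=\dim F\ge n/8$. By \eqref{e:basic}, $M(u|_F)\le\sqrt8$. We claim that $F$ has a $d$-dimensional subspace $G$ with
$$
\|u|_G\|\le C\big(1+\sqrt d\,n^{-\frac1q}\big).
$$
If $d>N/2$, any $G$ will do. Otherwise, let $\Gamma:\ell_2^d\to F$ be a standard Gaussian matrix. By Chevet's inequality,
$$
\E\|u\Gamma\|\le C\big(\sqrt N\,M(u|_F)+\sqrt d\,\|u|_F\|\big).
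$$
With probability at least $1/2$ we have $|\Gamma a|\ge c\sqrt N|a|$ for all $a$. So the range of a suitable $\Gamma$ satisfies the claim. Finally, $\|Tx\|\ge b\|x\|/\|u|_G\|$ on the $d$-dimensional space $u(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
Let $M(u)\le1$. If $\dim F=n/2$, then $\rho(Tu|_F)\le\sqrt2\,v_{n/2}(T)$ by \eqref{e:basic}. The two lemmas therefore give
\begin{equation}\label{e:rec}
v_n(T)^2\le C\big(1+\sqrt d\,n^{-\frac1q}\big)\,b_d(T)\,v_{n/2}(T)\qquad(1\le d\le n/8).
\end{equation}
Since $\bar b_m(T)$ is non-increasing in $m$, we may round $m$ up to a power of two $2^r\le n/8$. Put $\lambda=1+\sqrt m\,n^{-1/q}$. Apply \eqref{e:rec} to the pairs $(2^{-i}n,2^{-i}m)$, $0\le i<r$. As $q\ge2$, the factor in parentheses never exceeds $\lambda$. We get
$$
v_n(T)\le C\lambda\,\|T\|^{\frac1m}\prod_{i=0}^{r-1}b_{2^{-i}m}(T)^{2^{-i-1}}\le C\lambda\,\bar b_m(T).
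$$
In the last step we used that $b_{2^{-i}m}(T)\le b_k(T)$ for each of the $2^{-i-1}m$ integers $k\in(2^{-i-1}m,2^{-i}m]$.
\end{proof}

Letting first $n$ and then $m$ tend to infinity, and using Proposition \ref{p:lower}, we obtain the following.

\begin{corollary}\label{c:char}
An operator $T$ defined on a space of finite cotype is super strictly singular if and only if $v_{2^k}(T)\to0$.
\end{corollary}

\section{Interpolation}\label{s:interpol}

We can now state the main result.

\begin{theorem}\label{t:main}
Let $T$ be an operator between the Banach couples $(X_0,X_1)$ and $(Y_0,Y_1)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $X_0$ is $B$-convex;
\item[(b)] $X_0$ and $X_1$ are Banach function lattices on the same $\sigma$-finite measure space, and $X_0$ has finite cotype;
\item[(c)] $X_j=L_{p_j}(\mathcal M)$ for a semifinite von Neumann algebra $\mathcal M$, with $1\le p_0<\infty$ and $1\le p_1\le\infty$.
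\end{enumerate}
If $T:X_0\to Y_0$ is super strictly singular, then so is $T:X_\theta\to Y_\theta$ for every $\theta\in(0,1)$.
\end{theorem}

The first step is a three lines theorem for $\rho$, valid in every couple. For $0\le x\le1$, let $\rho_x$ denote the quantity $\rho$ computed with the norm of $Y_x$.

\begin{proposition}\label{p:three}
Let $B(z)=\sum\varphi_k(z)B_k$ be a finite sum, where $B_k:\ell_2^n\to Y_0\cap Y_1$ and the functions $\varphi_k$ are entire and bounded on $\mathbb S$. Then
$$
\rho_\theta(B(\theta))\le\Big(\sup_{t\in\mathbb R}\rho_0(B(it))\Big)^{1-\theta}\Big(\sup_{t\in\mathbb R}\rho_1(B(1+it))\Big)^{\theta}.
$$
\end{proposition}

\begin{proof}
We may assume that $Y_0\cap Y_1$ is dense in $Y_0$ and in $Y_1$. Set $\phi(z,a)=\|B(z)a\|_{Y_{\operatorname{Re}z}}$. The norm of $\mathcal G=\mathcal G(Y_0^*,Y_1^*)$ is invariant under vertical translations, so (F2) gives
$$
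\phi(z,a)=\sup_{\|h\|_{\mathcal G}<1}|\langle h'(z),B(z)a\rangle|\qquad(z\in\mathbb S).
$$
Each $h'$ is holomorphic with values in $(Y_0\cap Y_1)^*$. Hence the functions $\langle h'(z),B(z)a\rangle$ are holomorphic in $(z,a)$. By (F1) they are locally uniformly bounded, and so equicontinuous. It follows that $\phi$ is continuous and plurisubharmonic. Clearly $\phi(z,e^{it}a)=\phi(z,a)$, and
$$
\int_{\mathbb C^n}e^{-\phi(z,a)}\,d\!\vol(a)=(2n)!\,\vol(B_2^n)\,\rho_{\operatorname{Re}z}(B(z))^{-2n}.
$$
By Theorem \ref{t:berndtsson}, the function $\Psi(z)=\log\rho_{\operatorname{Re}z}(B(z))$ is subharmonic, or identically $-\infty$. It is bounded above on $\mathbb S$.

For $j=0,1$, (F1) gives $\limsup_{z\to j+it}\phi(z,a)\le\|B(j+it)a\|_{Y_j}$. By Fatou's lemma,
$$
\limsup_{z\to j+it}\Psi(z)\le\log\rho_j(B(j+it)).
$$
The conclusion follows from the Phragm\'en--Lindel\"of principle.
\end{proof}

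Let $G_n(X)$ be the space of operators $\ell_2^n\to X$ with the norm $M$. As a vector space it is $X^n$. Let us say that $(X_0,X_1)$ \emph{lifts Gaussian vectors} if for every $\theta\in(0,1)$ there is $L$ such that
\begin{equation}\label{e:lift}
\|u\|_{[G_n(X_0),G_n(X_1)]_\theta}\le L\,\|u\|_{G_n(X_\theta)}
\end{equation}
for all $n$ and all $u\in G_n(X_\theta)$.

\begin{theorem}\label{t:volume}
If \eqref{e:lift} holds, then every operator between $(X_0,X_1)$ and an arbitrary couple $(Y_0,Y_1)$ satisfies
$$
v_n(T_\theta)\le L\,v_n(T_0)^{1-\theta}\,v_n(T_1)^\theta\qquad(n\ge1).
$$
\end{theorem}

\begin{proof}
Let $u:\ell_2^n\to X_\theta$ satisfy $M(u)\le1$. We may assume that $Tu$ is injective, so that $\rho_\theta$ is continuous at $Tu$. Fix $L'>L$. By \eqref{e:lift} and (F1), there are finite sums $A_k\in\mathcal F(G_n(X_0),G_n(X_1))$ as in (F1), of norm at most $L'$, such that $A_k(\theta)\to u$. By the definition of $v_n$,
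$$
\rho_j(TA_k(j+it))\le L'\,v_n(T_j)\qquad(j=0,1,\ t\in\mathbb R).
$$
Apply Proposition \ref{p:three} to $TA_k$, and let $k\to\infty$ and $L'\to L$.
\end{proof}

The next lemma is essentially known (cf. \cite{HNVW} for the first case). We include the short argument.

\begin{lemma}\label{l:lift}
The couple $(X_0,X_1)$ lifts Gaussian vectors in each of these cases:
\begin{enumerate}
\item both spaces are $B$-convex, and then one can take $L=K(X_0)^{1-\theta}K(X_1)^\theta$;
\item both are function lattices of finite cotype on the same $\sigma$-finite measure space;
\item $X_j=L_{p_j}(\mathcal M)$ with $1\le p_0,p_1\le2$.
\end{enumerate}
Moreover, in case (b) of Theorem \ref{t:main}, $X_\theta$ is a function lattice of finite cotype for every $\theta\in(0,1)$.
\end{lemma}

\begin{proof}
We start with the last statement. A Banach lattice has finite cotype exactly when it satisfies a lower $q$-estimate for some $q<\infty$, and it is then order continuous \cite[Sections 1.a and 1.f]{LT}. Let $x_i$ have disjoint supports $A_i$, and suppose that $|\sum x_i|\le a^{1-\theta}b^\theta$ with $\|a\|_{X_0},\|b\|_{X_1}\le1$. The norm of $x_i$ in $X_0^{1-\theta}X_1^\theta$ is at most $\|a\chi_{A_i}\|_{X_0}^{1-\theta}$. So a lower $q$-estimate in $X_0$ gives a lower $q/(1-\theta)$-estimate in this product. The product is thus order continuous, and \cite[\S13.6]{Ca} yields $X_\theta=X_0^{1-\theta}X_1^\theta$ and
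\begin{equation}\label{e:calderon}
[X_0(\ell_2^n),X_1(\ell_2^n)]_\theta=X_\theta(\ell_2^n).
\end{equation}

(1) Associate with $f\in L_2(X_j)$ the operator $e_k\mapsto\E(\bar\gamma_kf)$. This maps $L_2(X_j)$ into $G_n(X_j)$ with norm at most $K(X_j)/\sqrt n$, and it sends $u\gamma$ to $u$. Now interpolate and use (F4).

(2) In a lattice of finite cotype, $\sqrt n\,M(u)$ is equivalent to $\|(\sum|ue_k|^2)^{1/2}\|$. This is the Maurey--Khintchine inequality \cite[Theorem 1.d.6]{LT}, together with the equivalence of Gaussian and Rademacher averages. It applies to $X_0$, $X_1$ and $X_\theta$, so \eqref{e:lift} follows from \eqref{e:calderon}.

(3) For $1\le p\le2$, the non-commutative Khintchine inequality \cite{LP} says that $\sqrt n\,M(u)$ is equivalent to
$$
\inf\Big\{\Big\|\Big(\sum y_k^*y_k\Big)^{\frac12}\Big\|_p+\Big\|\Big(\sum z_kz_k^*\Big)^{\frac12}\Big\|_p:\ ue_k=y_k+z_k\Big\}.
$$
The column norms form an interpolation scale, being the norms of a corner of $L_p(\mathcal M\otimes M_n)$, and so do the row norms. Hence $(y_k)$ and $(z_k)$ can be lifted separately.
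\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In all three cases $X_0$ has finite cotype, so $v_{2^k}(T_0)\to0$ by Corollary \ref{c:char}. If the couple lifts Gaussian vectors, then Theorem \ref{t:volume} gives $v_{2^k}(T_\theta)\to0$, and Proposition \ref{p:lower} finishes the proof. We reduce to this situation by reiteration.

In cases (a) and (b), fix $\theta<\eta<1$. The space $X_\eta$ is, respectively, $B$-convex or a function lattice of finite cotype. By Lemma \ref{l:lift}, the couple $(X_0,X_\eta)$ lifts Gaussian vectors. It remains to apply the above to $(X_0,X_\eta)$ and $(Y_0,Y_\eta)$ with parameter $\theta/\eta$, and to use (F3).

Case (c) follows from (a) if $p_0>1$, and from Lemma \ref{l:lift}(3) if $p_0=p_1=1$. If $p_0=1<p_1$, choose $0<\eta<\theta$ so that $X_\eta=L_p(\mathcal M)$ with $p\le2$. Lemma \ref{l:lift}(3), applied to $(X_0,X_\eta)$, shows that $T_{\eta/2}$ is super strictly singular. As $X_{\eta/2}$ is $B$-convex, we conclude by applying (a) to $(X_{\eta/2},X_1)$ and $(Y_{\eta/2},Y_1)$.
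\end{proof}

In particular, by Kato's perturbation theorem \cite{Kato}, the use of Krasnoselskii's theorem in Fredholm theory requires only $B$-convexity.

\begin{corollary}
If $X_0$ is $B$-convex and $T_0$ is compact, then $T_\theta$ is super strictly singular for $0<\theta<1$. Hence, for every Fredholm operator $R:X_\theta\to Y_\theta$, the operator $R+T_\theta$ is Fredholm with the same index.
\end{corollary}

We turn to the question on Bernstein numbers raised in \cite[Section 5]{HST}.

\begin{theorem}\label{t:bernstein}
Let $X_0,X_1$ be $B$-convex, of cotypes $q_0,q_1$, and let $T$ be an operator between $(X_0,X_1)$ and any couple $(Y_0,Y_1)$. For all integers $1\le m_0,m_1\le n/16$ and all $\theta\in(0,1)$,
$$
b_n(T_\theta)\le C\Big[\big(1+\sqrt{m_0}\,n^{-\frac1{q_0}}\big)\bar b_{m_0}(T_0)\Big]^{1-\theta}\Big[\big(1+\sqrt{m_1}\,n^{-\frac1{q_1}}\big)\bar b_{m_1}(T_1)\Big]^{\theta}.
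$$
Here $C$ depends only on $q_j$, on $K(X_j)$ and on the cotype constants. In particular, if $b_n(T_j)=O(n^{-\alpha_j})$ with $\alpha_j\ge0$, then
$$
b_n(T_\theta)=O\big(n^{-(1-\theta)\beta_0-\theta\beta_1}\big),\qquad \beta_j=\max\Big\{\frac{2\alpha_j}{q_j},\ \alpha_j-\frac12+\frac1{q_j}\Big\}.
$$
\end{theorem}

\begin{proof}
Let $N$ be the power of two in $(n/2,n]$. By (F4), $K(X_\theta)\le\max_jK(X_j)$. Proposition \ref{p:lower}, Theorem \ref{t:volume} and Lemma \ref{l:lift} give
$$
b_n(T_\theta)\le b_N(T_\theta)\le C\,v_N(T_0)^{1-\theta}v_N(T_1)^\theta.
$$
Now use Theorem \ref{t:upper}. For the last statement, note that $\bar b_m(T_j)=O(m^{-\alpha_j})$, and take $m_j$ of order $n^{2/q_j}$ or of order $n$.
\end{proof}

When $q_0=q_1=2$ we have $\beta_j=\alpha_j$, so the rates of decay interpolate without loss. For larger cotype the additional factor is necessary, as the following shows.

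\begin{example}
Let $2<q<\infty$, and let $L_p^N$ be the $L_p$ space of the uniform probability on $N$ points. Take $X_0=L_q^N$, $X_1=L_{q'}^N$, $Y_0=Y_1=L_1^N$, and let $T$ be the identity. Then $X_{1/2}=L_2^N$. The norms of $L_1^N$ and $L_2^N$ are equivalent on a subspace of proportional dimension (cf. \cite[Chapter 6]{Pi89}), so $b_n(T_{1/2})\ge c$ for some $n\ge cN$.

On the other hand, every $k$-dimensional subspace contains some $x\neq0$ with $\|x\|_\infty\ge\sqrt k\,\|x\|_2$. For this vector, $\|x\|_q\ge N^{-1/q}\sqrt k\,\|x\|_1$. Hence
$$
\bar b_m(T_0)\le C\min\{1,\,N^{\frac1q}m^{-\frac12}\},\qquad \bar b_m(T_1)\le1.
$$
Thus, with $q_0=q$, $q_1=2$ and $\theta=1/2$, the two sides of the inequality in Theorem \ref{t:bernstein} have the same order for all $m_0,m_1\le n/16$.
\end{example}

Let us see next that Theorem \ref{t:main} characterizes $B$-convexity.

\begin{theorem}\label{t:converse}
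For a Banach space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is $B$-convex.
\item Whenever $T$ is an operator between couples with $X_0=\ell_2(X)$ and $T_0$ is super strictly singular, $T_\theta$ is super strictly singular for some $\theta\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X$ is $B$-convex, so is $\ell_2(X)$, and Theorem \ref{t:main} applies. Suppose that it is not. Let $\Omega_n=\{-1,1\}^n$ with the uniform probability. Since $X^*$ contains the spaces $\ell_1^N$ almost isometrically, there are contractions $q_n:X\to L_\infty(\Omega_n)$ such that each $f$ has a preimage of norm at most $3\|f\|_\infty$. Let $X_1$ be the $\ell_2$-sum of the spaces $X$ with the norms $\|q_nx\|_2+2^{-n}\|x\|$. Put
$$
Y_0=Y_1=\Big(\bigoplus_nL_2(\Omega_n)\Big)_{\ell_4},\qquad T(x_n)=(q_nx_n).
$$

Let $u=(u_n):\ell_2^m\to X_0$ be a contraction, and let $h_n$ be the Hilbert--Schmidt norm of $q_nu_n:\ell_2^m\to L_2(\Omega_n)$. We have $\sum_k|q_nu_ne_k|^2\le1$ pointwise, so $h_n\le1$. Also, $\sum_nh_n^2\le\sum_k\|ue_k\|^2\le m$. Hence
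$$
\E\|Tu\gamma\|^4\le2\sum_nh_n^4\le2m,
$$
while $\E|\gamma|^4\ge m^2$. So $\|Tua\|\le(2/m)^{1/4}$ for some unit vector $a$. By Dvoretzky's theorem, $T_0$ is super strictly singular.

Now fix $\theta$ and work in the $n$-th summand. Lifting each of the $n$ Rademacher functions, we get a linear right inverse $s_n$ of $q_n$ on their span, with $\|s_nf\|_X\le3\sqrt n\|f\|_2$. Let $f$ be in this span, with $\|f\|_2=1$. For $0\le k\le\sqrt n$ put $f_k=f\chi_{\{k\le|f|<k+1\}}$, so that $\|f_k\|_2\le C(k+1)e^{-ck^2}$. Choose $x_k$ with $q_nx_k=f_k$ and $\|x_k\|_X\le3(k+1)$. The vector $z=s_nf-\sum x_k$ lies in $\ker q_n$, and $\|z\|_X\le Cn$. By (F1),
$$
\|s_nf\|_{X_\theta}\le Cn2^{-n\theta}+C\sum_{k\le\sqrt n}(k+1)\big(e^{-ck^2}+2^{-n}\big)^\theta\le C_\theta.
$$
As $\|Ts_nf\|=1$, we get $b_n(T_\theta)\ge1/C_\theta$ for every $n$.
\end{proof}

\section{Extrapolation and the real method}\label{s:extra}

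Compactness at one interior point of a complex scale spreads to all the others \cite{Cw92}. The same is true for super strict singularity (compare also \cite[Theorem 13]{HST}). Here the geometric hypothesis may be placed at either end.

\begin{theorem}\label{t:extra}
Suppose that one of $X_0,X_1$ is $B$-convex, or that they are function lattices on the same $\sigma$-finite measure space and one of them has finite cotype. If $T$ is an operator between $(X_0,X_1)$ and $(Y_0,Y_1)$, and $T_\tau$ is super strictly singular for some $\tau\in(0,1)$, then $T_\theta$ is super strictly singular for every $\theta\in(0,1)$.
\end{theorem}

\begin{proof}
The space $X_\tau$ is $B$-convex, or a function lattice of finite cotype. Apply Theorem \ref{t:main} to the couples $(X_\tau,X_j)$ and $(Y_\tau,Y_j)$ for $j=0,1$, and use (F3).
\end{proof}

Let $X_{\theta,r}=(X_0,X_1)_{\theta,r}$ denote the real interpolation spaces.

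\begin{theorem}\label{t:real}
Let $T$ be an operator between $(X_0,X_1)$ and $(Y_0,Y_1)$. If $X_0$ is $B$-convex and $T_0$ is super strictly singular, then $T:X_{\theta,r}\to Y_{\theta,s}$ is super strictly singular whenever $0<\theta<1$ and $1\le r<s\le\infty$.
\end{theorem}

\begin{proof}
Increasing $r$ and decreasing $s$, we may assume $1<r<s<\infty$. We may also assume that $X_1$ is $B$-convex. Indeed, for $\theta<\eta<1$ we can replace $X_1,Y_1,\theta$ by $X_\eta,Y_\eta,\theta/\eta$, by real reiteration \cite[Theorems 3.5.3 and 4.7.1]{BL}.

By a theorem of J. Bourgain \cite{Bo}, $X_0$ and $X_1$ have Fourier type $p$ for some $p\in(1,2]$, and we may take $p<r$. J. Peetre \cite{Pe} proved that in this case $X_{\theta,p}\subset X_\theta$. Since always $Y_\theta\subset Y_{\theta,\infty}$, Theorem \ref{t:main} shows that $T:X_{\theta,p}\to Y_{\theta,\infty}$ is super strictly singular. Moreover, $X_{\theta,p}$ is $B$-convex, being a quotient of a subspace of $\ell_p(X_0)\oplus\ell_p(X_1)$.

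Define $\sigma\in(0,1)$ by $1-\sigma=p(\frac1r-\frac1s)$, and put $t=\sigma s$. Then $t>p$ and
$$
\frac1r=\frac{1-\sigma}p+\frac\sigma t,\qquad\frac1s=\frac\sigma t.
$$
The $J$-method represents $X_{\theta,w}$ as a quotient of an $\ell_w$-sum, and the $K$-method represents $Y_{\theta,w}$ as a subspace of an $\ell_w$-sum. In both cases the summands and the maps do not depend on $w$. Interpolating these maps gives
$$
X_{\theta,r}\subset[X_{\theta,p},X_{\theta,t}]_\sigma,\qquad[Y_{\theta,\infty},Y_{\theta,t}]_\sigma\subset Y_{\theta,s}.
$$
As $T:X_{\theta,t}\to Y_{\theta,t}$ is bounded, a second application of Theorem \ref{t:main} finishes the proof.
\end{proof}

\begin{remark}
The condition $r<s$ cannot be removed. Take the weighted sequence spaces $X_j=\ell_2(2^{jk})$ and $Y_j=\ell_3(2^{jk})$. The inclusions $X_j\hookrightarrow Y_j$ are both super strictly singular (cf. \cite{Pl}). However, $X_{\theta,r}=Y_{\theta,r}=\ell_r(2^{\theta k})$ by \cite[Theorem 5.6.1]{BL}.
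\end{remark}

\section{Strictly singular operators between super-reflexive couples}\label{s:ss}

In this section we show that Theorem \ref{t:main} has no analogue for ordinary strict singularity.

\begin{theorem}\label{t:hilbert}
There is an operator $T$ between a couple of Hilbert spaces and a couple of uniformly convex spaces such that $T_0$ and $T_1$ are strictly singular, while $T_\theta$ is not strictly singular for any $\theta\in(0,1)$.
\end{theorem}

The construction uses the solution of the distortion problem by E. Odell and Th. Schlumprecht \cite[Section 3]{OS}. They found subsets $C_k$ of the unit sphere of real $\ell_2$, each at distance zero from the unit sphere of every block subspace, such that
$$
\sup\Big\{\sum_n|a_nb_n|:\ a\in C_k,\ b\in C_l\Big\}\longrightarrow0\qquad(k\ne l,\ \min\{k,l\}\to\infty).
$$

\begin{proof}
Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ carry normalized Lebesgue measure. For $j\ge1$, let $\mathcal I_j$ be a partition of $\mathbb T$ into $8^j$ equal arcs, and let $3I$ be the union of $I\in\mathcal I_j$ and its two neighbours. Assign to each arc $I$ one of the above sets $C_I$, in such a way that $\sum|a_nb_n|\le8^{-j}$ for $a\in C_I$, $b\in C_J$ and distinct $I,J\in\mathcal I_j$.

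For finitely supported $y$ put $c_I(y)=\sup_{a\in C_I}\sum|a_ny_n|$. If one vector is chosen in each $C_I$, $I\in\mathcal I_j$, the Gram matrix of their moduli has norm at most $2$. Hence $\sum_{I\in\mathcal I_j}c_I(y)^2\le2\|y\|_2^2$. Define
$$
D_t(y)^2=\|y\|_2^2+\sum_{j\ge1}4^j\sum_{I\in\mathcal I_j,\ t\in3I}c_I(y)^2,\qquad p_t(\xi)=\sup_{D_t(y)\le1}\sum_n|\xi_ny_n|.
$$
Then $p_t(\xi)\le\|\xi\|_2$, and
\begin{equation}\label{e:D}
\int_{\mathbb T}D_t(y)^2\,dt\le7\|y\|_2^2,\qquad p_t(a)\le2^{-j}\quad(a\in C_I,\ I\in\mathcal I_j,\ t\in3I).
\end{equation}
Let $Z$ be the Banach space of all sequences $F=(F_n)$ in $C(\mathbb T)$ with
$$
\|F\|_Z=\sup_tp_t\big((F_n(t))_n\big)+\sup_n2^{-n}\|F_n\|_\infty<\infty.
$$
Let $H=L_2(\mathbb N\times\mathbb T)$. We call $x_n\in L_2(\mathbb T)$ the $n$-th level of $x\in H$. Let $u_n$ be the indicator of $[-8^{-n},8^{-n}]$, normalized in $L_2(\mathbb T)$, and set
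$$
Tx=(x_n*u_n)_n.
$$
Let $Q_t$ be multiplication by the indicator of the cone $\{(n,s):|s-t|\le8^{-n}\}$. Since $|(Tx)_n(t)|\le\|(Q_tx)_n\|_2$, we have
\begin{equation}\label{e:cone}
\|Tx\|_Z\le2\sup_t\|Q_tx\|_H.
\end{equation}
We split the rest of the proof into four steps.
\medskip

(a) \emph{Let $w_i\in H$ have norm at most one and be supported on successive finite sets of levels. Let $W:\ell_2\to H$ be given by $We_i=w_i$. Then $TQ_tW$ is strictly singular for each $t$.}

Let $(f_l)$ be a normalized block sequence in $\ell_2$, and put $\xi_l=(\|(Q_tWf_l)_n\|_2)_n$. These are successive blocks of norm at most one, and we may assume that none is zero. Fix $j$, and let $I\in\mathcal I_j$ contain $t$. There is a unit vector $\xi=\sum\lambda_l\xi_l$, supported on $\{n>j\}$, within $2^{-j}$ of $C_I$. Note that $\sum|\lambda_l|^2\ge1$. The vector $x=Q_tW\sum\lambda_lf_l$ satisfies $|(Tx)_n(s)|\le|\xi_n|$, and $Tx$ vanishes outside $3I$. By \eqref{e:D}, $\|Tx\|_Z\le3\cdot2^{-j}$. So $TQ_tW$ is bounded below on no block subspace.
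\medskip

(b) \emph{The operator $T:H\to Z$ is strictly singular.}

Let $(x^i)$ be an orthonormal sequence in $H$ and $\varepsilon>0$. The restriction of $T$ to finitely many levels is compact. Passing to a subsequence, we may thus restrict the $x^i$ to successive finite sets of levels and get vectors $w_i$ as in (a) with $\sum\|T(x^i-w_i)\|_Z<\varepsilon$.

Cones over distinct points are disjoint at high levels. Hence, after passing to a subsequence at most $\varepsilon^{-2}$ times, there is a finite set $A\subset\mathbb T$ such that $\limsup_i\|Q_tw_i\|\le\varepsilon$ for every $t\notin A$. Dropping finitely many terms, we may assume that the cones over $A$ are disjoint at the levels involved. Put
$$
w_i'=w_i-\sum_{t\in A}Q_tw_i,\qquad m_i(t)=\|Q_tw_i'\|^2.
$$
The functions $(m_i-\varepsilon^2)_+$ are continuous and uniformly bounded, and they tend to zero at every point. So they are weakly null in $C(\mathbb T)$. By Mazur's theorem there are successive convex combinations with $\sum_{i\in J_l}\mu_im_i\le2\varepsilon^2$ on $\mathbb T$.

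Let $f_l=\sum_{i\in J_l}\sqrt{\mu_i}\,e_i$. Every unit vector $a$ in the span of $(f_l)$ satisfies $\|Q_t\sum a_iw_i'\|^2\le2\varepsilon^2$ for all $t$. Therefore $\|T\sum a_iw_i'\|_Z\le3\varepsilon$, by \eqref{e:cone}. By (a), the finite sum $\sum_{t\in A}TQ_tW$ is strictly singular, so it maps some such $a$ to a vector of norm at most $\varepsilon$. Then $\|T\sum a_ix^i\|_Z\le5\varepsilon$.
\medskip

(c) \emph{The couples.} Give $T(H)\subset Z$ its Hilbertian quotient norm, and let $Y=[T(H),Z]_{1/2}\subset Z$. This space is uniformly convex by \cite{CRe}. Since $\|Tx\|_Y\le\|x\|_H^{1/2}\|Tx\|_Z^{1/2}$, the operator $T:H\to Y$ is strictly singular.

Identify a sequence of functions on $\mathbb T$ with the array $(c_{nk})$ of its Fourier coefficients. For a space $E$ of arrays and a real number $\tau$, let $E^{(\tau)}$ be the space with norm $\|(e^{k\tau}c_{nk})\|_E$. Put $X_j=H^{(j)}$ and $Y_j=Y^{(j)}$ for $j=0,1$. The operator $T$ multiplies $c_{nk}$ by the real number $\hat u_n(k)$. Hence it acts between these couples, and both $T_0$ and $T_1$ are copies of $T:H\to Y$. Also, $X_\theta=H^{(\theta)}$.
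\medskip

(d) \emph{The operator $T_\theta$ is not strictly singular.} For $a\in\ell_2$, let $Ja$ be the array $(a_ne^{-k\theta}\hat u_n(k))$. Then $J:\ell_2\to X_\theta$ is an isometry. Let $f\in\mathcal F(Y_0,Y_1)$ satisfy $f(\theta)=TJa$, and let $y$ be finitely supported. The function
$$
h_N(z)=\sum_ny_n\sum_{|k|<N}\Big(1-\frac{|k|}N\Big)f(z)_{nk}\,e^{kz}
$$
is bounded and holomorphic on $\mathbb S$, and continuous up to the boundary.

Fix $z=j+it$ on the boundary. The array $(e^{kj}f(z)_{nk})$ represents some $F\in Z$ with $\|F\|_Z\le C\|f\|_{\mathcal F}$. So $|\sum y_nF_n(s)|\le C\|f\|_{\mathcal F}D_s(y)$ for almost every $s$. If $K_N$ denotes the Fej\'er kernel, it follows that
$$
|h_N(j+it)|\le C\|f\|_{\mathcal F}\int_{\mathbb T}K_N(t-s)D_s(y)\,ds.
$$
The right-hand side is periodic in $t$, and by \eqref{e:D} its mean is at most $C\|f\|_{\mathcal F}\|y\|_2$. The Poisson kernels of $\mathbb S$ at $\theta$ are bounded and decay exponentially. Hence $|h_N(\theta)|\le C_\theta\|f\|_{\mathcal F}\|y\|_2$.

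Finally, $h_N(\theta)\to\sum y_na_n$ as $N\to\infty$, because $\sum_k\hat u_n(k)^2=1$. Therefore $\|a\|_2\le C_\theta\|TJa\|_{Y_\theta}$ for every $a\in\ell_2$.
\end{proof}

We end with a simpler example, in which the target is a single Hilbert space. It rests on a criterion of Kalton \cite[Section 5]{Ka}: if $\ell_\Phi\subset\ell_2$ is a reflexive Orlicz sequence space, then the inclusion is strictly singular if and only if
\begin{equation}\label{e:kalton}
\lim_{L\to\infty}\ \inf_{a\ge0}\ \frac1L\int_a^{a+L}e^{2s}\Phi(e^{-s})\,ds=\infty.
\end{equation}
See \cite{GHR} for related results on disjointly strictly singular operators.

\begin{example}\label{e:orlicz}
\textit{There is a super-reflexive Orlicz sequence space $\ell_\Phi$ such that the inclusion $\ell_\Phi\hookrightarrow\ell_2$ is strictly singular, while $[\ell_\Phi,\ell_2]_\theta\hookrightarrow\ell_2$ is not strictly singular for any $\theta\in(0,1)$.}

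Let $A_j$ be the set of odd multiples of $2^j$, and put
$$
w(s)=\sum_{j\ge0}2^je^{-\frac12\operatorname{dist}(s,A_j)}.
$$
Then $w\ge e^{-1/2}$, and $\log w$ is $\frac12$-Lipschitz. For $0\le\theta<1$ define $\Phi_\theta$ by
$$
\Phi_\theta^{-1}(r)=r^{\frac12}\,w\big(\log\tfrac1r\big)^{-\frac{1-\theta}2}.
$$
The function $\Phi_\theta(t)/t^{4/3}$ is non-decreasing and $\Phi_\theta(t)/t^4$ is non-increasing. So $\Phi_\theta$ is equivalent to an Orlicz function, and $\ell_{\Phi_\theta}\subset\ell_2$ is super-reflexive. With $\Phi=\Phi_0$, the product formula of \cite{Ca} gives $[\ell_\Phi,\ell_2]_\theta=\ell_{\Phi_\theta}$.

Up to a bi-Lipschitz change of variable, $e^{2s}\Phi_\theta(e^{-s})$ is the function $w^{1-\theta}$. The mean of $w$ over any interval of large length $L$ is at least $c\log L$, since each $j$ with $2^{j+2}\le L$ contributes at least $c$. Thus \eqref{e:kalton} holds for $\Phi_0$. For $\theta>0$ and $L\ge1$, on the other hand,
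$$
\frac1L\int_0^Lw^{1-\theta}\le\sum_{j\ge0}\frac{2^{j(1-\theta)}}L\int_0^Le^{-\frac{1-\theta}2\operatorname{dist}(s,A_j)}\,ds\le C_\theta\sum_{j\ge0}2^{-j\theta}<\infty,
$$
so \eqref{e:kalton} fails for $\Phi_\theta$.
\end{example}

\end{document}
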